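\documentclass[aps,pra,10pt,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact implementation of many-qubit quantum algorithms with resonant interactions in a lossy cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the $n$-qubit phase gate of the Grover search from resonant interactions with one lossy cavity mode. An auxiliary atom controls and heralds the gate, and the heralded fidelity is exactly one for every $n$ and all decay rates. The interaction time is $O(\sqrt n/g)$, and the success probability is bounded below independently of $n$. For strong coupling the failure probability is $(2\sqrt2+o(1))/\sqrt C$, where $C$ is the cooperativity. Both this constant and the order of the time are optimal in the setting considered. The gate gives heralded, error-free Grover and Deutsch-Jozsa algorithms on any number of qubits.
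\end{abstract}

\maketitle

The speedups of quantum algorithms \cite{Shor,DJ,Grover} rest on operations that involve a whole register. In the Grover search this operation is the sign change of one basis state. With the qubit states written as $|g\rangle$ and $|i\rangle$, it is
\begin{equation}
U_n=I-2|ii\cdots i\rangle\langle ii\cdots i| ,
\end{equation}
which equals the $n$-qubit Toffoli gate up to single-qubit rotations. The search uses this gate many times, so its error and its dependence on $n$ decide how large a search can be run.

We recall the form of the search that finds one item $x_0$ among $N=2^n$ with certainty \cite{BHMT}:
\begin{enumerate}
\item Set $J=\lceil \pi/(4\arcsin N^{-1/2})-1/2\rceil$.
\item Prepare $n$ qubits in the uniform superposition, and one more qubit with amplitude $\sqrt N\sin[\pi/(4J+2)]$ in $|i\rangle$. Call this product state $|\psi\rangle$.
\item Reverse the sign of $|x_0\rangle|i\rangle$.
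\item Reverse the sign of $|\psi\rangle$.
\item After $J$ rounds of steps 3 and 4, measure the first $n$ qubits.
\end{enumerate}
Each of steps 3 and 4 is one gate $U_{n+1}$ placed between single-qubit rotations.

In cavity QED, Cao and Dong \cite{CD} used the resonant gate of Zheng \cite{Zheng} for the two-qubit Grover and Deutsch-Jozsa (D-J) algorithms, and compensated the damping by modified single-atom rotations. Larger resonant searches were proposed with approximate gates \cite{Yang,Fan}. Without loss, all permutation-invariant gates can be realized exactly \cite{DM}. With loss, driving the cavity gives deterministic many-qubit gates with errors of order $n/\sqrt C$ \cite{Jandura}. Here $C=g^2/\kappa\gamma$, where $g$ is the coupling, $\kappa$ the cavity decay rate and $\gamma$ the spontaneous emission rate.

The closest earlier work is that of Borregaard \emph{et al.} \cite{Borregaard}, who herald the gate with an auxiliary atom. Their Toffoli gate fails with probability about $3/\sqrt C$ and keeps a heralded error of up to about $0.3/C$, because different basis states are damped differently (see also Ref.~\cite{Qin}). For two qubits they remove this error in the weak-driving limit, at a failure probability of about $6/\sqrt C$. Composing such two-qubit gates makes the failure probability grow with $n$. For a photon reflected from a cavity with one atom, the two damping factors can be balanced by the choice of mirror \cite{Goto}, and this is optimal within passive linear optics \cite{Tuning}.

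In this paper we balance the damping of all $2^n$ basis states exactly and in finite time. The heralded error is then zero. The failure probability is independent of $n$, and for strong coupling it is below that of Ref.~\cite{Borregaard} and asymptotically the least possible. A single resonant passage with constant couplings cannot achieve this, even without loss. An excited atom with coupling $g_0$ returns with amplitude $1-(g_0/E)^2(1-\cos Et)$, where $E^2$ is the sum of the squared couplings of all coupled atoms \cite{CD}. With two further atoms, an exact gate needs $g_0t/\pi$ to be odd and $E_1t/\pi$, $E_2t/\pi$, $E_{12}t/\pi$ to be even. This contradicts $E_{12}^2+g_0^2=E_1^2+E_2^2$ modulo 4. We therefore superpose passages of different durations.

The $n$ data atoms have the levels $|g\rangle$, $|i\rangle$ and $|e\rangle$. The auxiliary atom, labelled 0, has $|g\rangle$, $|e\rangle$ and six long-lived storage levels $|s_1\rangle,\dots,|s_6\rangle$. All transitions $|g\rangle\leftrightarrow|e\rangle$ are resonant with the cavity. Between quantum jumps the evolution is generated by ($\hbar=1$)
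\begin{align}
H={}&g\sum_{j=0}^n(a^\dagger S_j^-+aS_j^+)\nonumber\\
&-\frac i2\Big(\kappa a^\dagger a+\gamma\sum_{j=0}^nS_j^+S_j^-\Big),
\label{H}
\end{align}
with $S^-=|g\rangle\langle e|$ and $S^+=|e\rangle\langle g|$. As in the ideal model of Ref.~\cite{Borregaard}, the auxiliary atom does not decay into a storage level.

A \emph{protocol} starts with an empty cavity and the auxiliary atom in $|s_1\rangle$. It is a finite sequence of free evolutions and of two kinds of instantaneous operations on that atom. A \emph{pulse} rotates any two of the levels $|s_1\rangle,\dots,|s_6\rangle,|e\rangle$ into each other. A \emph{test} of any one level is a measurement of adjustable efficiency. If it fires, the run is rejected. Otherwise it multiplies the amplitude of that level by a chosen $r\in[0,1]$, and for $r=0$ we say that it empties the level. The run is accepted if no test fires and the atom is finally found in $|s_1\rangle$. No pulse acts on $|g\rangle_0$, so there is only one excitation. A jump removes it for good, and accepted runs therefore contain no jump. We prove the following.
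\begin{enumerate}
\item[(A)] For all $\kappa,\gamma\ge0$ there are $P>0$ and $K$, depending only on $\kappa/g$ and $\gamma/g$, with this property. For every $n$, some protocol of duration at most $K\sqrt n/g$ acts on accepted runs exactly as $\sqrt P\,U_n$.
\item[(B)] Let $\varepsilon>0$. If $\kappa,\gamma>0$ and $(\kappa+\gamma)/g$ is below a threshold that depends only on $\varepsilon$, then (A) holds with
\begin{equation}
1-P\le\frac{2\sqrt2+\varepsilon}{\sqrt C}.
\label{upper}
\end{equation}
\item[(C)] Every protocol of duration $T$ that acts as $\sqrt P\,U_n$ with $P>0$, using any number of storage levels, obeys
\begin{align}
1-P&\ge\frac{2\sqrt2}{\sqrt C+2\sqrt2},\label{lowP}\\
gT&\ge\pi\sqrt{\frac ne}\left[1-\frac{2+\ln(n/P)}{4n}\right].\label{lowT}
\end{align}
\end{enumerate}

We set $g=1$ from now on. Consider a basis state with $k$ data atoms in $|g\rangle$, and put $m=k+1$. Outside the storage levels, the excitation is in the auxiliary atom, in the cavity, or shared symmetrically among those $k$ atoms. The three amplitudes obey
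\begin{subequations}
\label{three}
\begin{align}
\dot A_e&=-\tfrac\gamma2A_e-iA_c,\\
\dot A_c&=-\tfrac\kappa2A_c-iA_e-i\sqrt k\,A_b,\\
\dot A_b&=-\tfrac\gamma2A_b-i\sqrt k\,A_c.
\end{align}
\end{subequations}
An accepted run thus multiplies the basis state by an amplitude $F(m)$ with $|F(m)|\le1$. We want $F=\sqrt P\,Z$ for $m\le n+1$, where $Z(1)=-1$ and $Z(m)=1$ for $m\ge2$. Let $u_m(t)$ be the amplitude of one passage, that is, $A_e(t)$ for the initial values $(1,0,0)$. Its Laplace transform is
\begin{equation}
\hat u_m(z)=\frac1{z+\frac\gamma2}\left[1-\frac1{(z+\frac\kappa2)(z+\frac\gamma2)+m}\right].
\label{laplace}
\end{equation}

First, we list what the auxiliary atom can do with these passages. Suppose that at step $j$ a rotation multiplies the amplitude of a level by $r_j\ge0$ and adds $b_jx_j$ from a donor level holding $x_j$, where $r_j^2+|b_j|^2=1$. The donor is then emptied. The level finally holds $\sum_j\tilde f_jx_j$, with $\tilde f_j=b_j\prod_{l>j}r_l$. Any coefficients with $\sum|\tilde f_j|^2\le1$ are obtained by choosing the $b_j$ backwards from the last step, since $\prod_{l>j}r_l^2=1-\sum_{l>j}|\tilde f_l|^2$. We call this accumulation. Conversely, a level holding amplitude 1 can deliver any amplitudes $f_j$ with $\sum|f_j|^2\le1$, one after another, to an empty level.

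Let $|s_1\rangle$ deliver $f_j$ to $|s_2\rangle$ at time $T-t_j$. We accumulate it into $|e\rangle$, and at the same moment test $|g\rangle_0$ with the factor $r_j$. All three amplitudes in Eq.~(\ref{three}) are then multiplied by $r_j$, so at time $T$ we have $A_e=\sum f_j\tilde f_ju_m(t_j)$. We empty the other levels just used and return this amplitude to $|s_1\rangle$. In this way
\begin{equation}
\sum_jw_ju_m(t_j),\qquad \sum_j|w_j|\le1,
\label{sum}
\end{equation}
is realized exactly in the time $T=\max t_j$. We call $\sum|w_j|$ the weight of the sum.

Now use equally spaced times $j\tau\in[0,T]$ and constant values $b=\sqrt{\eta\tau}$, $r=\sqrt{1-\eta\tau}$, with $\eta>0$. After the $j$th rotation, $|s_2\rangle$ holds
\[
rf_j-b^2\sum_{l<j}r^{j-l-1}u_m\big((j-l)\tau\big)f_l .
\]
Instead of discarding this, we accumulate it in $|s_3\rangle$ with the coefficient $f_j^*$. Fix $z$ with $\mathrm{Re}\,z\ge0$, let $\sigma=2\,\mathrm{Re}\,z+\eta$, and take $f_j=\sqrt{1-e^{-\sigma\tau}}\,e^{-(z^*+\eta/2)j\tau}$. As $\tau\to0$, the accumulated amplitude tends to
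\[
1-e^{-\sigma T}-\eta\int_0^Te^{-(z+\eta)t}\big(1-e^{-\sigma(T-t)}\big)u_m(t)\,dt .
\]
Since $|u_m|\le1$, this is within $(2+\eta T)e^{-\eta T}$ of
\begin{equation}
v(m)=1-\eta\,\hat u_m(z+\eta).
\label{v}
\end{equation}
In particular $|v|\le1$.

Protocols can be combined in three ways. Running them in succession multiplies their amplitudes. Delivering from $|s_5\rangle$ and accumulating in $|s_6\rangle$ gives any linear combination of weight at most 1, as in Ref.~\cite{CW}, and the durations add. Finally, let $\varphi$ be a polynomial of degree $d$ with $|\varphi|\le1$ on the unit circle. By generalized quantum signal processing \cite{MW}, there are $2\times2$ unitaries $R_j$ such that $\varphi(\zeta)$ is the upper left entry of $R_d\,\mathrm{diag}(\zeta,1)R_{d-1}\cdots\mathrm{diag}(\zeta,1)R_0$. This polynomial identity holds for all complex $\zeta$. Pulses $R_j$ on $|s_1\rangle,|s_4\rangle$ therefore turn an amplitude $F$ into $\varphi(F)$.

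We call a sequence $F(1),F(2),\dots$ \emph{admissible} if it is a finite linear combination, of weight at most 1, of finite products of factors of two types. Type I is $\int u_m(t)\,d\mu(t)$, where $\mu$ is a complex measure on $[0,\infty)$ with $\int d|\mu|\le1$ and $\int e^td|\mu|<\infty$. Type II is $\varphi(v)$, with $\varphi$ and $v$ as above. Define
\begin{equation}
\|F\|=\inf\{\lambda>0:\ F/\lambda\ \text{is admissible}\}.
\end{equation}
This quantity is subadditive and submultiplicative, and it does not involve $n$.

For an admissible $F$ there are constants $B$ and $T_0$ such that, for all $n$ and $T$, some protocol of duration at most $T$ has an amplitude $F_T$ with
\begin{equation}
|F_T(m)-F(m)|\le Be^{-T/T_0}\quad(m\le n+1).
\label{approx}
\end{equation}
Indeed, we divide $T$ equally among the finitely many uses of type I factors and of Eq.~(\ref{v}). Truncating each of them causes an error that is exponentially small in $T$, uniformly in $m$. The discretization error for the finitely many $m\le n+1$ can be made arbitrarily small at no cost in time. Six storage levels suffice, because only one outer sum occurs.

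Second, we remove the damping from the passages. Let $\Gamma=(\kappa+\gamma)/4$, $\delta=(\kappa-\gamma)/4$ and $\nu_m^2=m-\delta^2$. Equation (\ref{laplace}) gives
\[
\hat u_m(z-\Gamma)=(z+\delta)\left[\frac{1-1/m}{z^2-\delta^2}+\frac{1/m}{z^2+\nu_m^2}\right].
\]
Multiplying by $1-\delta/(z+\delta)$ and inverting the transform, we obtain
\begin{align}
c_m(t)&\equiv e^{\Gamma t}u_m(t)-\delta\int_0^te^{-\delta(t-t')+\Gamma t'}u_m(t')\,dt'\nonumber\\
&=\Big(1-\frac1m\Big)\cosh\delta t+\frac{\cos\nu_mt}m .
\end{align}
Since $|\delta|\le\Gamma$, this is a superposition of passages no longer than $t$, with weight at most $(1+\Gamma t)e^{\Gamma t}\le e^{2\Gamma t}$.

A Gaussian average converts the irrational frequencies $\nu_m$ into the integers $m$. Such averages are used in Ref.~\cite{CS} to prepare thermal states. For $\mathrm{Re}\,\beta>0$ let $G_\beta(t)=(\pi\beta)^{-1/2}e^{-t^2/4\beta}$. Then $\int_0^\infty G_\beta\cos\nu t\,dt=e^{-\beta\nu^2}$ for all complex $\nu$, so
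\begin{equation}
E_\beta(m)\equiv e^{-\beta\delta^2}\!\int_0^\infty\! G_\beta(t)c_m(t)\,dt=1-\frac1m+\frac{e^{-\beta m}}m .
\label{E}
\end{equation}
The weight of this superposition is at most
\[
\int_0^\infty|G_\beta|e^{2\Gamma t}dt\le2\sqrt{\frac{|\beta|}{\mathrm{Re}\,\beta}}\,\exp\frac{4\Gamma^2|\beta|^2}{\mathrm{Re}\,\beta}.
\]
Let $\Delta_j(m)$ be 1 for $m=j$ and 0 otherwise. For $\sigma>0$ and integers $j\ge0$,
\begin{equation}
\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,e^{ij\theta}E_{\sigma+i\theta}(m)=
\begin{cases}1-1/m,&j=0,\\ e^{-\sigma j}\Delta_j(m)/j,&j\ge1.\end{cases}
\label{fourier}
\end{equation}
For $\beta=\frac12+i\theta$ with $|\theta|\le\pi$, and for real $\beta\in(0,1]$, the weights have a common bound $\Lambda$ that depends only on an upper bound for $\Gamma$. The moments $\int e^td|\mu|$ are uniformly bounded in the same way. Hence $1-1/m$, $e^{-\beta m}/m$ (for $0<\beta\le1$) and $\Delta_j$ are multiples of type I factors, with weights at most $\Lambda$, $2\Lambda$ and $\Lambda je^{j/2}$. The constant sequence $1=u_m(0)$ has weight 1. In particular
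\begin{equation}
\|Z\|=\|1-2\Delta_1\|\le1+2\sqrt e\,\Lambda .
\label{Zfinite}
\end{equation}

Third, we make the gate exact in finite time. Take $\sigma=n^{-1/2}$ in Eq.~(\ref{fourier}), and cut the integral (\ref{E}) off at $T_1=44(2\Gamma+1)\sqrt n$. Since $|\beta|^2<11$, we have $|G_\beta(t)|\le n^{1/4}e^{-t^2/(44\sqrt n)}$, and so $|G_\beta(t)|e^{2\Gamma t}\le n^{1/4}e^{-t}$ for $t\ge T_1$. For $j\le n+1$ we also have $je^{\sigma j}\le(n+1)e^{2\sqrt n}$. The truncated expression for $\Delta_j$ therefore has an error of at most
\[
(n+1)n^{1/4}e^{-42\sqrt n}<\frac1{4(n+1)},
\]
and a weight of at most $(n+1)n^{1/4}e^{2\sqrt n}\,T_1e^{2\Gamma T_1}$.

Replace it by a finite sum $\tilde\Delta_j$ of passages, of no greater weight, whose error is at most $1/[2(n+1)]$ for $m\le n+1$. The square matrix $\tilde\Delta_j(m)$ differs from the identity by at most $1/2$ in the maximum row sum norm, so its inverse has norm at most 2. Consequently there is a constant $K_1$, depending only on $\Gamma$, such that every vector $d(1),\dots,d(n+1)$ with $\max|d|\le e^{-K_1\sqrt n}$ is \emph{exactly} a sum (\ref{sum}) of duration at most $T_1$.

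Now let $0<P<\|Z\|^{-2}$. Choose $p\in(0,1)$ so small that $F=\sqrt PZ/(1-p)$ is admissible, and write
\begin{equation}
\sqrt P\,Z=(1-p)F_T+p\,d,\qquad d=\frac{1-p}p(F-F_T).
\end{equation}
By Eq.~(\ref{approx}), $\max|d|\le e^{-K_1\sqrt n}$ when $T=K_2\sqrt n$, for a constant $K_2$ independent of $n$. We add $p\,d$ as one more term of the outer sum. The resulting protocol realizes $\sqrt PZ$ exactly in the time $T+T_1$. Thus
\begin{equation}
\text{(A) holds for every }P\in(0,\|Z\|^{-2}),
\label{reduction}
\end{equation}
and Eq.~(\ref{Zfinite}) proves (A).

The Gaussian construction alone has a small success probability. To prove (B), we use it only to correct a gate that is already nearly right. For this we need to know that small corrections are cheap. Suppose that $|F(m)|\le M$ for all $m$, and that $F(m)=\sum_lF_lm^{-l}$ for $m>R$, with $|F_l|\le MR^l$. Put $\check F(\beta)=\sum_{l\ge2}F_l\beta^{l-2}/(l-2)!$, so that $|\check F|\le MR^2e^{R\beta}$, and define $d$ by
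\[
F(m)=F_0+\frac{F_1}m+\int_0^1\check F(\beta)\frac{e^{-\beta m}}m\,d\beta+d(m).
\]
For $m\ge R+1$, $d(m)$ equals the same integral taken over $\beta>1$, and $|d(m)|\le MR^2e^{R-m}$. Only finitely many $m$ remain, so $|d(m)|\le c_RMe^{-m}$ for all $m$, with $c_R$ depending only on $R$. The weights in $d=\sum_jd(j)\Delta_j$ are then summable, and so are the exponential moments. Therefore
\begin{equation}
\|F\|\le cM,
\label{regular}
\end{equation}
where $c$ depends only on $R$ and on an upper bound for $\Gamma$.

We say that sequences converge \emph{regularly} if they converge at each $m$ and if, beyond a fixed $m$, they are given by analytic functions of $1/m$ that converge uniformly on a fixed disc about the origin. By Cauchy's estimates and Eq.~(\ref{regular}), their distance $\|\cdot\|$ from the limit then tends to zero. This remains true when $\kappa$ and $\gamma$ vary along the way, provided that they stay bounded.

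Let $\kappa,\gamma,\lambda>0$ and $\mathrm{Re}\,z\ge0$. We claim that every polynomial $\varphi$ bounded by 1 on the unit disc satisfies
\begin{equation}
\|\varphi(W)\|\le1,\qquad W=\frac{1-\lambda\hat u_m(z)}{1+\lambda\hat u_m(z)} .
\label{cayley}
\end{equation}
To see this, take $\eta<\lambda$ in Eq.~(\ref{v}) and put $\alpha=1-\eta/\lambda$. Then
\[
W_\eta\equiv\frac{v-\alpha}{1-\alpha v}=\frac{1-\lambda\hat u_m(z+\eta)}{1+\alpha\lambda\hat u_m(z+\eta)} .
\]
As a function of $v$, $\varphi(W_\eta)$ is analytic for $|v|<1/\alpha$ and bounded by 1 for $|v|\le1$. Its Taylor polynomials, rescaled by factors tending to 1, are type II factors that converge regularly to it. Hence $\|\varphi(W_\eta)\|\le1$. Letting $\eta\to0$ in $|v|\le1$ shows that $\mathrm{Re}\,\hat u_m(z)\ge0$, also at $m=\infty$. So the denominator of $W$ does not vanish, $W_\eta\to W$ regularly, and the claim follows.

The nearly right gate is the case $z=0$. Let
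\[
y_m=\frac\gamma2\hat u_m(0)=1-\frac1{m+1/(4C)},
\]
and $y_*=\sqrt{y_1y_2}=(1+8C)^{-1/2}$. By Eq.~(\ref{cayley}), the sequence $Y(m)=(y_m-y_*)/(y_m+y_*)$ has $\|Y\|\le1$. The geometric mean balances two amplitudes, as in Ref.~\cite{Goto}: we have $Y(1)=-\rho$ and $Y(2)=\rho$, with
\begin{equation}
1-\rho=\frac{2y_*}{y_2+y_*}=\frac{\sqrt2+o(1)}{\sqrt C}.
\label{rho}
\end{equation}
Here and below $o(1)$ refers to $\kappa+\gamma\to0$, which implies $C\to\infty$. For $m\ge3$ the amplitude $Y(m)$ is slightly too large. Direct substitution gives the exact factor that repairs this:
\begin{equation}
\rho Z=Y\,[\rho+(1-\rho)(1-q)],
\label{factor}
\end{equation}
where $q(1)=0$ and $q(m)=(y_m-y_2)/(y_m-y_*)$ for $m\ge2$. As $C\to\infty$, $1-q$ converges regularly to $(1+h)/2$, where $h(1)=1$ and $h(m)=1/(m-1)$ for $m\ge2$.

It remains to show that $\|h\|\le1+o(1)$. Let $V_\pm$ be the sequence $W$ for $\lambda=1$ and $z=\pm i$. Each is a ratio of two linear functions of $m$, and as $\kappa+\gamma\to0$ they converge regularly to $V^{\pm1}$, where
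\[
V=\frac{m-1+i(m-2)}{m-1-i(m-2)} .
\]
Put
\[
X=\frac{V+V^{-1}}2=\frac{2m-3}{2m^2-6m+5}.
\]
If a polynomial $Q$ of degree $d$ is bounded by 1 on $[-1,1]$, then $\varphi(\zeta)=\zeta^dQ\big((\zeta+\zeta^{-1})/2\big)$ is a polynomial bounded by 1 on the unit disc. By Eq.~(\ref{cayley}), $\|V_-^d\varphi(V_+)\|\le1$. This product converges regularly to $Q(X)$, so $\|Q(X)\|\le1+o(1)$.

Let $\mathcal S$ be the union of $[-1,1]$ and the disc $|\zeta|\le\frac12$. On the disc and on $[\frac12,1]$ define $\Phi(\zeta)=1-\sqrt{(1-\zeta)/(1+\zeta)}$, and continue $\Phi$ linearly over $[-1,-\frac12]$ to $\Phi(-1)=1$. Then $|\Phi|\le1$ on $[-1,1]$. Moreover $\Phi(X)=h$, because $X(1)=-1$, while for $m\ge2$ we have $0<X\le1$ and $(1-X)/(1+X)=(m-2)^2/(m-1)^2$.

Mergelyan's theorem \cite{Rudin} states that a function continuous on a compact set with connected complement, and analytic in its interior, is a uniform limit of polynomials on that set. So there are polynomials $Q_j\to\Phi$ uniformly on $\mathcal S$, and after rescaling they are bounded by 1 on $[-1,1]$. Since $X$ is analytic and vanishes at $m=\infty$, $Q_j(X)\to h$ regularly. By Eq.~(\ref{regular}), $\|h-Q_j(X)\|\to0$ uniformly for $\Gamma\le1$. Fixing $j$ large and then letting $\kappa+\gamma\to0$ gives $\|h\|\le1+o(1)$, and hence $\|1-q\|\le1+o(1)$.

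Equations (\ref{rho}) and (\ref{factor}) now yield
\begin{equation}
\|Z\|\le1+\frac{1-\rho}\rho\,\|1-q\|\le1+\frac{\sqrt2+o(1)}{\sqrt C}.
\end{equation}
None of these quantities depends on $n$, so Eq.~(\ref{reduction}) proves (B).

We turn to the lower bounds. We prove Eq.~(\ref{lowP}) for a wider class of schemes. The auxiliary atom may be driven on any transition, so that many photons can be present, and it may be coupled to ancillas and measured with feedback. We require only that the cavity and the data atoms are not driven, that a jump counts as a failure, and that accepted runs leave the cavity empty. We record all measurement results in ancillas, so that the controls are unitary and acceptance is a final projection on the ancillas. The argument follows the overlap of two inputs, as in Refs.~\cite{Ambainis,MM}, with a weight that depends on the photon number.

Let $\psi_0$ be the no-jump state of the auxiliary atom, ancillas and cavity when all data atoms are in $|i\rangle$. When exactly one data atom starts in $|g\rangle$, write the state as $\phi|g\rangle+\chi|e\rangle$. Let $H_0$ consist of the controls and $a^\dagger S_0^-+aS_0^+$, and let $\mathcal L=\kappa a^\dagger a+\gamma S_0^+S_0^-$. Then
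\[
\dot\psi_0=-(iH_0+\tfrac12\mathcal L)\psi_0,\qquad
\dot\phi=-(iH_0+\tfrac12\mathcal L)\phi-ia^\dagger\chi .
\]
Denoting Hilbert space norms by $|\cdot|$, the two loss rates satisfy
\begin{align*}
\ell_0&=\kappa|a\psi_0|^2+\gamma|S_0^-\psi_0|^2,\\
\ell_1&\ge\kappa|a\phi|^2+\gamma|S_0^-\phi|^2+\gamma|\chi|^2 .
\end{align*}
Let $\Pi$ project on the cavity vacuum, put $O=(1+\Pi)/2$, and consider $\omega(t)=\langle\psi_0|O|\phi\rangle$. The controls and $\mathcal L$ commute with $O$. Also $Oa^\dagger=a^\dagger/2$ and $[H_0,O]=(a^\dagger S_0^-\Pi-\Pi aS_0^+)/2$. The Cauchy-Schwarz inequality gives
\begin{align}
|\dot\omega|&\le\tfrac12|a\psi_0|\big(|S_0^-\phi|+|\chi|\big)+\tfrac12|S_0^-\psi_0||a\phi|+\sqrt{\ell_0\ell_1}\nonumber\\
&\le\big(1+\sqrt{C/2}\big)\sqrt{\ell_0\ell_1}.
\end{align}

Let $L_x=\int\ell_x\,dt$ for $x=0,1$. Initially $\omega=1$. At the end the accepted parts of $\psi_0$ and $\phi$ are opposite vectors of squared norm $P$ with an empty cavity. The rejected parts have squared norms at most $L_x'=1-P-L_x$. So $\mathrm{Re}\,\omega(T)\le-P+\sqrt{L_0'L_1'}$, and
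\begin{align*}
1+P&\le\sqrt{L_0'L_1'}+\big(1+\sqrt{C/2}\big)\sqrt{L_0L_1}\\
&\le\big(1+\sqrt{C/2}\big)(1-P).
\end{align*}
This is Eq.~(\ref{lowP}).

The bound on the time is a continuous version of the polynomial method \cite{Beals}, and it concerns the one-excitation protocols defined after Eq.~(\ref{H}). Replace $\sqrt k$ in Eq.~(\ref{three}) by a complex number $\Omega$. The accepted amplitude is an entire function of $\Omega$. It is even, because the sign of $\Omega$ can be absorbed into $A_b$. Its modulus is at most $e^{T|\mathrm{Im}\,\Omega|}$, because pulses, tests and damping never increase the norm. Subtract $\sqrt P$ from it. The difference has modulus $2\sqrt P$ at $\Omega=0$, vanishes at $\Omega=\pm1,\dots,\pm\sqrt n$, and is bounded by $2e^{T|\mathrm{Im}\,\Omega|}$. Jensen's formula \cite{Rudin} on the circle $|\Omega|=\sqrt{en}$ gives
\[
\ln(2\sqrt P)+\sum_{k=1}^n\ln\frac{en}k\le\ln2+\frac2\pi T\sqrt{en}.
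\]
Since $n!\le e\,n^{n+1/2}e^{-n}$, the sum is at least $2n-1-\frac12\ln n$. This proves Eq.~(\ref{lowT}) and completes (C).

The algorithms follow at once. The search listed at the beginning uses $2J\le\pi\sqrt N/2+1$ gates on $n+1$ data atoms. It is accepted with probability $P^{2J}$, and an accepted run returns $x_0$ with certainty. Under the conditions of (B), the probability of rejection is at most
\begin{equation}
\Big(\frac\pi2\sqrt N+1\Big)\frac{2\sqrt2+\varepsilon}{\sqrt C}.
\end{equation}

The D-J algorithm needs the oracle $|x\rangle\to(-1)^{f(x)}|x\rangle$ between two layers of Hadamard transformations. This oracle is the product of the sign changes of those $|x\rangle$ with $f(x)=1$. For a constant $f$ no gate is needed, and for any balanced $f$ at most $N/2$ gates $U_n$ are needed. Every accepted run decides correctly whether $f$ is constant or balanced.

The conditions behind these results deserve comment. Exactness refers to the model (\ref{H}), with equal and known couplings, known decay rates, and ideal pulses and tests. Decay of the auxiliary atom into a storage level would cause an unheralded error, as it does in Ref.~\cite{Borregaard}. Our protocol needs more control than that scheme, namely six storage levels, fast pulses and intermediate tests. The duration counts only the evolution under Eq.~(\ref{H}). The number of pulses is finite, but we have not shown it to be polynomial in $n$. Statement (B) requires strong coupling and not only a large cooperativity, and we have not evaluated its threshold or optimized $K$. The bound (\ref{lowP}), on the other hand, holds at all rates. For $C=100$ and $C=10^4$ it forces failure probabilities of at least $22\%$ and $2.7\%$. It does not cover schemes that drive the cavity or the data atoms during the gate, or that accept runs containing a jump.

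In conclusion, resonant interactions suffice for an exact heralded phase gate on any number of atoms, whatever the rates of cavity decay and spontaneous emission. At fixed rates and success probability, the least interaction time is of order $\sqrt n/g$. For strong coupling the least failure probability is $(2\sqrt2+o(1))/\sqrt C$, uniformly in $n$, and one protocol attains both. The Grover and D-J algorithms built from this gate never return a wrong answer in an accepted run.

\end{document}
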